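# Curvature and involutivity for non-free actions: a proof from the Maurer–Cartan equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis, Nigam and Olver proved that the curvature of a partial connection measures the failure of involutivity even near points where the isotropy jumps. We prove their theorem by pulling one 1-form back along the action map and taking its exterior derivative. We also weaken their standing regularity assumption and show by examples that it cannot be omitted.

## 1. Known results and what is new

On a principal bundle, the curvature $\Omega(X,Y)$ of two horizontal vector fields is minus the vertical part of $[X,Y]$ [KN, Ch. II]. Alekseevsky and Michor [AM] developed connections for non-free Lie algebra actions, but these exist only when the orbits have constant dimension.

Lewis, Nigam and Olver [LNO] allow the orbit dimension to jump. Their main result, Theorem 3 of [LNO], extends the relation between curvature and brackets to a neighbourhood of such a jump. (All numbering refers to the arXiv version.) The only proof I know of is theirs, which has four stages.

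1. Differentiate the equivariance laws of the dual connection form $\mu$ and its inertia factor $\chi$ to obtain a structure equation (Proposition 3).
2. Build a point-dependent projection, and from it an "adapted dual connection form".
3. Differentiate that form, together with $\chi$ and a pseudo-inverse $\iota$, and cancel the resulting terms against the structure equation (Lemma 2).
4. Identify the kernel of the projection to return to tangent vectors.

**What is new.** Section 3 proves the full theorem with no preliminary lemma. It needs no structure equation for $\mu$ and no point-dependent projection, and it computes no derivative of $\chi$ or $\iota$. One exterior derivative produces four terms. Three vanish separately, and the fourth is the curvature.

The obstacle to the classical argument is that the Lie algebra element generating the vertical part of a vector cannot be chosen continuously on $M$. On $G\times M$, the smooth Maurer–Cartan form plays this role.

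Section 4 contains further new results on the regularity assumption. Section 5 recovers related results of [LNO]. Neither section is needed for the main proof.

Two ingredients are borrowed. Our 1-form is, up to a factor $\mathrm{Ad}_\phi$, the "adapted connection form" mentioned in a remark in [LNO, §4] but not used in their proof. Our pullback formula is modelled on the classical gauge transformation law [KN, Ch. II, §1].

## 2. The theorem

The definitions in this section are those of [LNO]. A Lie group $G$ with Lie algebra $\mathfrak g$ acts smoothly on the left of a manifold $M$. Dimensions are finite, although Section 3 makes no use of this.

We write $\xi_M$ for the vector field generated by $\xi\in\mathfrak g$, and $\mathfrak g_n$ for the isotropy algebra at $n\in M$. Vectors in $\mathfrak g\cdot n=\{\xi_M(n):\xi\in\mathfrak g\}$ are *vertical*. Our convention for the exterior derivative is
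$$d\theta(X,Y)=X(\theta(Y))-Y(\theta(X))-\theta([X,Y]).$$

**Connection and curvature.** A *dual connection form* is a smooth $\mathfrak g^*$-valued 1-form $\mu$ such that
$$\mu(g\cdot w)=\mathrm{Ad}^*_{g^{-1}}\mu(w),\qquad T_nM=\mathfrak g\cdot n\oplus\Gamma_n,\quad\text{where }\Gamma=\ker\mu .$$
Vectors in $\Gamma$ are *horizontal*. The *inertia factor* is $\chi(n)\xi=\mu(\xi_M(n))$.

The form $\mu$ is *docile* if $d\mu(\Gamma_n,\Gamma_n)\subseteq\operatorname{range}\mu_n$ for every $n$. Suppose this holds, and let $u,v\in T_nM$ have horizontal parts $h,h'$. The *curvature* $\Omega(u,v)$ is the unique vertical vector satisfying
$$\mu(\Omega(u,v))=d\mu(h,h'). \tag{1}$$

**Almost horizontal vectors.** Fix $m_0\in M$, with isotropy group $K$ and isotropy algebra $\mathfrak k$. An *adaptor* is a smooth map $\phi:U\to G$, defined on a $K$-invariant neighbourhood of $m_0$, such that $\phi(m_0)\in K$ and
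$$\phi(kn)=k\phi(n)k^{-1},\qquad \mathfrak g_n\subseteq\mathfrak l_n:=\mathrm{Ad}_{\phi(n)}\mathfrak k\qquad(k\in K,\ n\in U).$$
The *almost horizontal* system is
$$\Xi_n=\mathfrak l_n\cdot n\oplus\Gamma_n .$$

**The standing assumption.** Fix a projection $\pi:\mathfrak g\to\mathfrak g$ with kernel $\mathfrak k$. As in [LNO], we assume:

> **(H)** There is a differentiable map $\iota:U\to\operatorname{Hom}(\mathfrak g^*,\mathfrak g)$ such that $\pi\,\iota(n)\,\chi(n)\,\mathrm{Ad}_{\phi(n)}=\pi$ for all $n\in U$.

In [LNO] this assumption appears between the statement of Theorem 3 and its proof. It is an essential hypothesis: Section 4 shows that both conclusions of the theorem fail without it. They also require $\pi$ to be $K$-equivariant, which we do not need.

**Theorem** ([LNO, Theorem 3]). *Let $\mu$ be a docile dual connection form and $\phi$ an adaptor, and assume (H).*

*(a) Suppose that at a point $m\in U$,*
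$$[\phi^{-1}d\phi(w),\mathfrak k]\subseteq\mathfrak k\qquad\text{for all }w\in\Xi_m. \tag{$*$}$$
*Then for all vector fields $X,Y$ with values in $\Xi$, the value of $\Omega(X,Y)+[X,Y]$ at $m$ lies in $\Xi_m$.*

*(b) If $(*)$ holds and $\Omega$ takes values in $\Xi$ throughout a neighbourhood $V$ of $m_0$, then $\Xi$ is involutive on $V$.*

## 3. The proof

Put $\theta=\pi\iota\mu$ and $B=\pi\,\mathrm{Ad}_{\phi^{-1}}$. Assumption (H) gives
$$\theta(\xi_M(n)+h)=B(n)\xi\qquad(\xi\in\mathfrak g,\ h\in\Gamma_n).$$
Since $\ker B(n)=\mathfrak l_n$, we have $\ker\theta=\Xi$.

Let $\Phi:G\times M\to M$ be the action and $\omega=dg\,g^{-1}$ the Maurer–Cartan form. The differential of $\Phi$ at $(g,n)$ sends $(\dot g,w)$ to $\omega(\dot g)_M(gn)+g\cdot w$. Hence, on $\Phi^{-1}(U)$,
$$\Phi^*\theta=(B\circ\Phi)\,\omega+C\mu,\qquad\text{where }C(g,n)=\pi\,\iota(gn)\,\mathrm{Ad}^*_{g^{-1}}. \tag{2}$$

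Write $u=X(m)=\xi_M(m)+h$ and $v=Y(m)=\eta_M(m)+h'$, with $\xi,\eta\in\mathfrak l_m$ and $h,h'\in\Gamma_m$. Apply $d$ to (2) and evaluate at $(e,m)$ on the vectors $(\xi,h)$ and $(\eta,h')$, which $d\Phi$ sends to $u$ and $v$. The term $dC\wedge\mu$ contributes nothing, because $\mu(h)=\mu(h')=0$. The Maurer–Cartan equation reads $d\omega(\xi,\eta)=[\xi,\eta]$. Therefore
$$d\theta(u,v)=dB(u)\eta-dB(v)\xi+B(m)[\xi,\eta]+\pi\iota(m)\,d\mu(h,h'). \tag{3}$$

Now read off the terms.

- The left side is $-\theta([X,Y])(m)$, because $\theta(X)=\theta(Y)=0$.
- We have $dB(u)\eta=-\pi[\phi^{-1}d\phi(u),\mathrm{Ad}_{\phi(m)^{-1}}\eta]=0$ by $(*)$. Likewise $dB(v)\xi=0$.
- We have $B(m)[\xi,\eta]=0$, because $\mathfrak l_m$ is a subalgebra.
- The last term is $\theta(\Omega(u,v))$, by (1).

Thus $\Omega(X,Y)+[X,Y]$ lies in $\ker\theta=\Xi$ at $m$. This is (a). Applying (a) at every point of $V$ gives (b). $\blacksquare$

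## 4. The role of assumption (H)

### Two weakenings

**Proposition 1.**

*(i) Part (a) remains true if the map $\iota$ in (H) is only continuous at $m$.*

*(ii) Part (b) remains true without (H) if $\Xi$ is closed in $TU$, for instance if it is a continuous subbundle.*

*Proof.* (i) We use an elementary fact. If $f$ is continuous at a point, and $F$ is smooth and vanishes there, then $fF$ is differentiable there with differential $f\,dF$.

Given a smooth vector field $Z$, choose $\zeta\in\mathfrak g$ so that $Z-\zeta_M$ is horizontal at $m$. Then
$$\theta(Z)=B\zeta+\pi\iota\,\mu(Z-\zeta_M)$$
is differentiable at $m$. So $\theta$ is differentiable at $m$, and by (2), $C\mu$ is differentiable at $(e,m)$.

Extend $(\xi,h)$ and $(\eta,h')$ to commuting vector fields $Z_1,Z_2$ near $(e,m)$. Both $\mu(Z_1)$ and $\mu(Z_2)$ vanish at $(e,m)$, so at that point
$$d(C\mu)(Z_1,Z_2)=Z_1(C\mu(Z_2))-Z_2(C\mu(Z_1))=C\,d\mu(h,h').$$
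Hence (3) still holds, and the rest of the proof is unchanged.

(ii) The rank of $\chi\,\mathrm{Ad}_\phi$ is locally constant on a dense open set $U'\subseteq U$. On $U'$ its Moore–Penrose inverse $\iota$, taken with respect to any fixed inner products, is smooth. The map $1-\iota\chi\,\mathrm{Ad}_\phi$ takes values at $n$ in
$$\ker(\chi(n)\mathrm{Ad}_{\phi(n)})=\mathrm{Ad}_{\phi(n)^{-1}}\mathfrak g_n\subseteq\mathfrak k .$$
So (H) holds on $U'$. The proof in Section 3 is local, so $[X,Y]$ lies in $\Xi$ on $V\cap U'$. Since $\Xi$ is closed, this holds on all of $V$. $\blacksquare$

### The assumption cannot be omitted

**Proposition 2.** *Without (H), both (a) and (b) can fail, even for a proper action of an abelian group with $\phi\equiv e$. Part (a) can fail even when $\Xi$ is a smooth integrable subbundle.*

*Proof.* Let $G=SO(2)\times\mathbb R$ act on $\mathbb R^4$, with coordinates $(x,y,z,t)$, by rotating $(x,y)$ and translating $z$. Take $m_0=0$, so that $K=SO(2)$. Then $\phi\equiv e$ is an adaptor and satisfies $(*)$ everywhere. Put
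$$r^2=x^2+y^2,\qquad \sigma=x\,dy-y\,dx,\qquad R=x\partial_y-y\partial_x .$$
For $\beta=\sigma$ or $\beta=dt+r^2\sigma$, consider the invariant $\mathbb R^2$-valued form
$$\mu=(r^2\beta,\ dz+\beta).$$

Where $r\neq0$, we have $\beta(R)\neq0$. So $\mu$ maps the vertical space $\operatorname{span}(R,\partial_z)$ isomorphically onto $\mathbb R^2$, and
$$\Gamma=\ker\beta\cap\ker dz,\qquad \Xi=\ker dz.$$
Where $r=0$, the vertical space is $\mathbb R\partial_z$, and we have $\mu=(0,dz+\beta)$ and $d\mu=(0,d\beta)$. So at these points
$$\Gamma=\Xi=\ker(dz+\beta),\qquad \Omega(h,h')=d\beta(h,h')\,\partial_z\quad(h,h'\in\Gamma).$$
In particular, $\mu$ is a docile dual connection form for either choice of $\beta$.

*Failure of (a).* Take $\beta=\sigma$. Then $\Xi=\ker dz$ everywhere. The fields $\partial_x,\partial_y$ lie in $\Xi$ and commute, but $\Omega(\partial_x,\partial_y)=2\partial_z\notin\Xi$ at the origin.

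*Failure of (b).* Take $\beta=dt+r^2\sigma$. Where $r=0$ we have $d\beta=0$, so $\Omega=0$. Where $r\ne0$, equation (1) gives
$$\beta(\Omega)=d\beta(h,h')=(dz+\beta)(\Omega),$$
so $dz(\Omega)=0$. Thus $\Omega$ takes values in $\Xi$ everywhere. The fields $\partial_x$ and $x\partial_t$ also lie in $\Xi$ everywhere. However, their bracket $\partial_t$ is not in $\Xi_0=\ker(dz+dt)$. $\blacksquare$

## 5. Related results of Lewis, Nigam and Olver

### Curvature at the singular point

At $m=m_0$ we have $\Xi_{m_0}=\Gamma_{m_0}$. We may therefore take $\xi=\eta=0$ in (3), and $(*)$ is not needed. For any adaptor satisfying (H) and any almost horizontal fields $X,Y$, it follows that $\Omega(X,Y)(m_0)$ is minus the vertical part of $[X,Y](m_0)$.

This is the formula of [LNO, Corollary 1]. There it is obtained for proper actions, by first constructing a special adaptor from a slice.

### Slices

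A *slice* at $m_0$ is a submanifold $S\ni m_0$ with three properties:

- $T_{m_0}M=T_{m_0}S\oplus\mathfrak g\cdot m_0$;
- $T_sM=T_sS+\mathfrak g\cdot s$ for all $s\in S$;
- for $s\in S$ and $g\in G$, we have $gs\in S$ if and only if $g\in K$.

**Corollary 3.** *Suppose the action is proper, the hypotheses of (b) hold, and $\Xi$ is a smooth subbundle. Then a neighbourhood of $m_0$ in the leaf $L$ of $\Xi$ through $m_0$ is a slice.*

Smoothness of $\Xi$ is automatic when $\iota$ is smooth, since $\theta$ maps every tangent space onto $\operatorname{range}\pi$. Corollary 3 of [LNO] is the case $\phi\equiv e$ with $K$ normal. The passage from a leaf to a slice is the standard argument of [DK, Ch. 2], also used in [LNO].

*Proof.* The group $K$ is compact. Shrink $V$ to be $K$-invariant and give it a $K$-invariant metric. By equivariance of $\mu$ and $\phi$, the group $K$ preserves $\Xi$. It therefore preserves $L$ and the intrinsic open balls $S_j\subseteq L$ of radius $1/j$ about $m_0$. For large $j$, the ball $S_j$ is embedded and has the first two properties, because $\Xi_{m_0}=\Gamma_{m_0}$.

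Suppose the third property fails for all large $j$. Then there are $g_j\notin K$ and $s_j\in S_j$ with $g_js_j\in S_j$. By properness, a subsequence of $(g_j)$ converges to an element of $K$. Along it we can write $g_j=\exp(\xi_j)k_j$, with $k_j\in K$ and $\xi_j\to0$ in $\mathfrak p=\operatorname{range}\pi$.

By the inverse function theorem, the map $(\xi,s)\mapsto\exp(\xi)s$ is injective near $(0,m_0)$ in $\mathfrak p\times L$. It takes the same value at $(\xi_j,k_js_j)$ and $(0,g_js_j)$. So $\xi_j=0$ for large $j$, contradicting $g_j\notin K$. $\blacksquare$

### Partial moving frames

The formula for $d\Phi$ in Section 3 also gives [LNO, Theorem 4] without their auxiliary Lemma 4. A smooth map $\psi:M\to G$ is a *partial moving frame* if the element $b(g,n)=\psi(gn)\psi(n)^{-1}$ sends $n$ to $gn$, for all $g$ and $n$. Equivalently, the map $p(n)=\psi(n)^{-1}n$ is $G$-invariant.

**Proposition 4** ([LNO, Theorem 4]). *Let $\alpha=d\psi\,\psi^{-1}$, and put $P_nw=\alpha(w)_M(n)$ for $w\in T_nM$. Then $P$ is a smooth family of projections onto the vertical spaces, and $\ker P_n=\psi(n)\cdot dp(T_nM)$. Moreover, for $b=b(g,n)$ we have $P_{gn}(b\cdot w)=b\cdot P_nw$, that is, $\alpha(b\cdot w)\equiv\mathrm{Ad}_b\,\alpha(w)$ modulo $\mathfrak g_{gn}$.*

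*Proof.* As in [LNO], differentiate $n=\Phi(\psi(n),p(n))$ to get
$$w=P_nw+\psi(n)\cdot dp(w).$$
Since $p$ is invariant, $dp$ kills vertical vectors. So $P_n$ is a projection onto $\mathfrak g\cdot n$, and
$$\ker P_n=\operatorname{range}(1-P_n)=\psi(n)\cdot dp(T_nM).$$
Invariance of $p$ also gives $dp(T_{gn}M)=dp(T_nM)$. Hence $b$ carries $\ker P_n$ to $\ker P_{gn}$. It also carries vertical vectors to vertical vectors, so it intertwines the two projections. $\blacksquare$
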